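# A Hoeffding–Gleser principle for many categories and a monotone form of the van der Waerden inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

With two categories, averaging the laws of independent trials makes their count less likely to fall near its mean. With three or more categories the analogous statement is false. Even the probability that all draws are distinct, which is a permanent, can increase when two rows are averaged.

We determine which count statistics obey a corrected principle. The expected score is replaced by the optimal value of an entropy-penalized coupling problem with the same marginals. This value is a lower bound on the expectation, with an explicit equality case. We prove that it is nonincreasing under every pairwise averaging of marginals if and only if the generating polynomial of the score is Lorentzian. Gurvits's capacity inequality is the comparison between the two ends of this monotone chain.

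As a consequence, the least total correlation of a random permutation with prescribed marginals is monotone along every segment to the uniform matrix, although the permanent is not. We also obtain sharp comparisons for maximum loads, coupon collection and random spanning sets.

## 1 Introduction

Suppose that one unit is drawn independently from each of $n$ strata and classified into one of $m$ categories. A basic question is whether pooling strata makes the category counts less balanced. For $m=2$, Hoeffding (1956) showed that an interval containing the mean has the smallest probability when all strata are identical. Gleser (1975) proved that this probability is monotone under partial averaging, provided the endpoints are not too close to the mean.

For larger $m$ the question contains several classical problems on permanents. Comparisons with the completely pooled design have succeeded. They include the van der Waerden conjecture (Egorychev, 1981; Falikman, 1981), Tverberg's conjecture (Friedland, 1982), and the capacity inequality of Gurvits (2008, 2009) for strongly log-concave polynomials. Monotonicity statements have failed. Multiplication by a doubly stochastic matrix can increase the permanent (see Minc, 1978). So can moving along a segment towards the uniform matrix (Wanless, 1999), a question studied by Friedland and Minc (1978).

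This leaves two questions: what quantity is monotone, and for which statistics? We have not seen them stated as a formal conjecture. We give an answer to both.

The first contribution is a monotonicity theorem. Among all joint laws with the prescribed marginals, we maximize the expected log-score minus the total correlation. For Lorentzian scores, no pooling step increases this value. The comparison with complete pooling can also be derived from Gurvits's inequality; the new assertion concerns every partial step.

Like the proofs of Egorychev and Falikman, ours uses the Alexandrov–Fenchel inequality for two rows. Bapat (1988) applied that inequality to generalized multinomial probabilities. The duality between entropy and capacity is also standard (Csiszár, 1975; Anari et al., 2021). Our additional step is to average two rows of a dual solution with reciprocal weights. This requires neither an analysis of minimizers nor an induction on the degree.

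The second contribution is the converse. Monotonicity holds only for Lorentzian scores, and in particular it holds for an event exactly when that event is M-convex. The same class is characterized by a comparison of ordinary expectations. We also show that pairwise pooling cannot be replaced by arbitrary doubly stochastic mixing.

The third contribution consists of applications to occupancy problems and random permutations, including an entropy version of the Friedland–Minc monotonicity property that holds for every doubly stochastic matrix.

Section 2 sets up the model, and Section 3 introduces the coupling bound. Section 4 states the characterization, Section 5 gives applications, and Section 6 concludes. All proofs are in the Supplementary Material at the end.

## 2 Independent Draws from Strata

Let $n\ge2$. A *design* is an $n\times m$ matrix $P$ whose rows $P_1,\dots,P_n$ are probability vectors. Under $P$, the draws $X_i\sim P_i$ are independent. For $\mathbf a\in[m]^n$, let $N(\mathbf a)=\sum_i e_{a_i}$ be the count vector, and write $N=N(X_1,\dots,X_n)$.

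A *score* is a nonnegative function $f$, not identically zero, on $\{k\in\mathbb Z_{\ge0}^m:|k|=n\}$. For an $n\times m$ matrix $W$ and $x\in\mathbb R^m$, put
$$
G_f(W)=\sum_{\mathbf a\in[m]^n}f(N(\mathbf a))\prod_{i=1}^nW_{ia_i},
\qquad
g_f(x)=G_f(x,\dots,x)=n!\sum_k f(k)\frac{x^k}{k!}.
$$
The form $G_f$ is symmetric and multilinear in the rows of $W$, and $G_f(P)=E_Pf(N)$. If $m=n$ and $f$ is the indicator of $(1,\dots,1)$, then $G_f$ is the permanent.

**Definition 1 (Pooling).** A pooling step replaces two rows $P_i,P_j$ by
$$(1-\lambda)P_i+\lambda P_j,\qquad (1-\lambda)P_j+\lambda P_i,$$
where $0\le\lambda\le1$. We write $P\succeq P'$ if finitely many pooling steps transform $P$ into $P'$.

This is chain majorization (Marshall et al., 2011, Chapter 15), and it preserves column sums.

Let $\bar P$ be the design with every row equal to the average row of $P$. Then $P\succeq\bar P$. To see this, suppose that the first $r-1$ rows are equal. For $j=1,\dots,r-1$ in turn, pool rows $j$ and $r$ with $\lambda=1/(r-j+1)$. Each of the first $r$ rows then gives weight $1/r$ to the old row $r$, so these rows are equal.

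A set $B$ of count vectors is *M-convex* if, whenever $k,l\in B$ and $k_a>l_a$, there is $b$ with $k_b<l_b$ and $k-e_a+e_b\in B$.

**Condition 1.** The support of $f$ is M-convex. For every $\kappa\in\mathbb Z_{\ge0}^m$ with $|\kappa|=n-2$, the matrix $\{f(\kappa+e_a+e_b)\}_{a,b}$ has at most one positive eigenvalue.

Condition 1 says that $g_f$ is Lorentzian. We use the following results of Brändén and Huh (2020).

**Proposition 1.**

(i) The indicator of a nonempty M-convex set satisfies Condition 1.

(ii) Nonnegative linear forms are Lorentzian, and so are products of Lorentzian polynomials.

(iii) Under Condition 1, all nonnegative vectors $u,v,W_3,\dots,W_n$ satisfy
$$
G_f(u,u,W_3,\dots,W_n)\,G_f(v,v,W_3,\dots,W_n)\le G_f(u,v,W_3,\dots,W_n)^2. \tag{1}
$$

(iv) A homogeneous polynomial with nonnegative coefficients is Lorentzian if and only if each of its partial derivatives, of every order including zero, vanishes identically or is log-concave on the positive orthant.

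## 3 The Coupling Bound

Let $\Pi(P)$ be the set of laws on $[m]^n$ with marginals $P_1,\dots,P_n$, and let $H$ denote Shannon entropy. The total correlation of $\rho\in\Pi(P)$ is $\mathrm{TC}(\rho)=\sum_iH(P_i)-H(\rho)$. Define
$$
\Lambda_f(P)=\max_{\rho\in\Pi(P)}\bigl\{E_\rho\log f(N)-\mathrm{TC}(\rho)\bigr\}\in[-\infty,\infty). \tag{2}
$$
For $f=1_B$, the number $-\Lambda_f(P)$ is the least dependence needed to force $N\in B$ without changing any marginal.

When $G_f(P)>0$, let
$$\rho_P(\mathbf a)=\frac{f(N(\mathbf a))\prod_iP_{ia_i}}{G_f(P)}.$$

**Definition 2 (Neutrality).** A design $P$ is *neutral* for $f$ if $G_f(P)>0$ and $\rho_P\in\Pi(P)$.

For an event, neutrality means that conditioning on it leaves the law of each draw unchanged.

For a probability vector $u$ and a positive vector $v$, not necessarily normalized, write $D(u\|v)=\sum_au_a\log(u_a/v_a)$, with $0\log0=0$. For matrices, put $D(P\|W)=\sum_iD(P_i\|W_i)$.

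**Proposition 2.** For every score and every design,
$$
\Lambda_f(P)=\inf_{W>0}\{\log G_f(W)+D(P\|W)\}\le\log E_Pf(N). \tag{3}
$$
If $E_Pf(N)>0$, the inequality is an equality exactly when $P$ is neutral.

Table 1 shows why the expectation has to be corrected. It uses the event that three draws are distinct and the design
$$
P=\frac18\begin{pmatrix}4&4&0\\3&3&2\\1&1&6\end{pmatrix}.
$$
Averaging the first two rows raises the probability and lowers the coupling bound.

**Table 1.** A pooling step that increases the permanent.

| Design | Probability of distinct draws | $\exp\Lambda_f$ |
|---|---|---|
| $P$ | $160/512$ | $\frac12(3/4)^{3/4}(1/4)^{1/4}\approx0.285$ |
| Rows 1 and 2 averaged | $161/512$ | $\frac12(7/8)^{7/4}(1/4)^{1/4}\approx0.280$ |
| $\bar P$ | $2/9$ | $2/9$ |

## 4 Monotonicity under Pooling

For $x\in(0,\infty)^m$, define the tilted score $f_x(k)=f(k)x^k$.

**Theorem 1 (Characterization).** For any score $f$, the following statements are equivalent.

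(a) Condition 1 holds.

(b) $\Lambda_f(P)\ge\Lambda_f(P')$ whenever $P\succeq P'$.

(c) For every $x>0$, if $P\succeq P'$ and $P'$ is neutral for $f_x$, then $E_Pf_x(N)\ge E_{P'}f_x(N)$.

Statement (b) plays the role of Gleser's theorem, and (c) that of Hoeffding's. Neither imposes a condition on the finer design $P$. The two-category theorems need no neutrality, but Table 1 shows that it cannot be omitted from (c).

Theorem 1 contains Gurvits's inequality. Take $m=n$, and let $J_n$ be the matrix with all entries $1/n$. Comparing $I\succeq J_n$ gives
$$
\partial_1\cdots\partial_n g_f\ \ge\ \frac{n!}{n^n}\inf_{y>0}\frac{g_f(y)}{y_1\cdots y_n}. \tag{4}
$$

Every sequence of pooling steps is left multiplication by a doubly stochastic matrix. The next result shows that (b) does not extend to all such matrices.

**Proposition 3.** For $n=m=4$, there are a score satisfying Condition 1, a design $P$ and a doubly stochastic matrix $R$ such that $\Lambda_f(RP)>\Lambda_f(P)$.

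## 5 Applications

### 5.1 Occupancy Problems

Symmetry among the categories implies neutrality of the uniform design, and so yields comparisons of ordinary probabilities.

**Theorem 2 (Identical strata are least favorable).** Suppose that all column sums of $P$ equal $n/m$. Fix $2\le r\le n$. Choose $r$ strata uniformly without replacement, independently of the draws, and let $N^{(r)}$ count the categories drawn in these strata.

Let $f$ be a score on count vectors of total $r$ that satisfies Condition 1. Assume that $f$ is invariant under a group acting transitively on the categories. Then
$$Ef(N^{(r)})\ge Ef(M^{(r)}),$$
where $M^{(r)}$ is multinomial with $r$ trials and equal cell probabilities.

The bound is attained by the uniform design. It applies to each of the following events.

1. All counts lie in a prescribed interval. Hence the maximum load is stochastically no larger, and the minimum load stochastically no smaller, than for identically distributed draws.
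2. The count vector is majorized by a prescribed integer vector.
3. The observed categories have rank at least $d$ in a matroid with a transitive automorphism group. Examples are collecting $d$ different coupons, drawing edges that connect a complete graph, and drawing nonzero vectors that span a finite vector space.

The Tverberg–Friedland theorem is the first example with $m=n$ and the interval $[0,1]$.

**Remark 1.** For $r=n$, the conclusion also holds for stratified simple random sampling without replacement, provided each stratum's sample size divides its population size and the expected category counts are equal. Split each stratum at random into groups of equal size and draw one unit from each group. Every split gives the same column sums, so Theorem 2 applies conditionally on the split.

### 5.2 Random Permutations

For a doubly stochastic matrix $A$, let $H^*(A)$ be the largest entropy of a random permutation $\sigma$ with $\mathrm{pr}\{\sigma(i)=j\}=A_{ij}$. Its least total correlation is
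$$C(A)=-\sum_{i,j}A_{ij}\log A_{ij}-H^*(A).$$

**Theorem 3 (Monotone van der Waerden inequality).** Pooling two rows or two columns of $A$ never decreases $C(A)$. The function
$$s\longmapsto C\{(1-s)A+sJ_n\}$$
is nondecreasing on $[0,1]$. For every $s\in[0,1]$,
$$
\operatorname{per}A\ \ge\ e^{-C(A)}\ \ge\ e^{-C\{(1-s)A+sJ_n\}}\ \ge\ \frac{n!}{n^n}.
$$

Thus moving towards $J_n$ raises the maximal entropy of the permutation by at most the total increase in the entropies of its coordinates. Any failure of monotonicity for the permanent, including Wanless's, comes from growth of the nonnegative gap $\log\operatorname{per}A+C(A)$.

## 6 Conclusion and future work

Lorentzian scores are exactly those whose coupling bound is monotone under pooling. This gives a step-by-step form of the van der Waerden and Gurvits inequalities and identifies its full range of validity.

Two questions are not settled here. The first is to find weaker conditions than neutrality under which ordinary probabilities are monotone. The second is to replace the independent draws by a general strongly Rayleigh sample of fixed size. The corresponding endpoint comparison is closely related to Gurvits's (2009) question on sharp inner-product bounds for stable polynomials. Our two-row argument does not apply to it.

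## Supplementary Material

### S1 Proof of Proposition 2

Suppose first that $G_f(P)>0$. For every $\rho\in\Pi(P)$,
$$E_\rho\log f(N)-\mathrm{TC}(\rho)=\log G_f(P)-\mathrm{KL}(\rho\|\rho_P).$$
The set $\Pi(P)$ is compact and relative entropy is lower semicontinuous. The inequality in (3) and its equality case follow.

If $G_f(P)=0$, then $f(N)$ vanishes on the product of the supports of the rows. Every $\rho\in\Pi(P)$ is supported there, so $\Lambda_f(P)=-\infty$.

For the dual formula, write $W_{ia}=e^{\theta_{ia}}$ and let $\Omega=\{\mathbf a:f(N(\mathbf a))>0\}$. The Gibbs variational formula gives
$$
\log G_f(W)+D(P\|W)
=\max_{\rho}\Bigl[E_\rho\log f(N)+H(\rho)-\sum_iH(P_i)+\sum_{i,a}\theta_{ia}\{\rho_i(a)-P_{ia}\}\Bigr].
$$
Here $\rho$ ranges over the laws on $\Omega$, and $\rho_i$ is its $i$th marginal.

The bracket is continuous and concave in $\rho$ on a compact simplex, and it is affine in $\theta$. By the minimax theorem (Sion, 1958), the infimum over $\theta$ and the maximum over $\rho$ commute. The inner infimum is then $-\infty$ unless $\rho\in\Pi(P)$, in which case it is the objective in (2). ∎

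### S2 Proof of Theorem 1

**(a) implies (b).** It suffices to treat one pooling step, say of rows 1 and 2 with parameter $\lambda$. Fix a positive matrix $W$, and put
$$q_{ij}=G_f(W_i,W_j,W_3,\dots,W_n),\qquad i,j\in\{1,2\}.$$
These numbers are positive, and $q_{12}=G_f(W)$. Set $t=(q_{11}/q_{22})^{1/2}$, and define a positive matrix $W'$ by
$$
W_1'=(1-\lambda)W_1+\lambda tW_2,\qquad
W_2'=(1-\lambda)W_2+\lambda t^{-1}W_1,\qquad
W_i'=W_i\quad(i\ge3).
$$
Multilinearity and (1) give
$$
\begin{aligned}
G_f(W')&=\{(1-\lambda)^2+\lambda^2\}q_{12}+\lambda(1-\lambda)(t^{-1}q_{11}+tq_{22})\\
&=\{(1-\lambda)^2+\lambda^2\}q_{12}+2\lambda(1-\lambda)\sqrt{q_{11}q_{22}}\\
&\le q_{12}=G_f(W).
\end{aligned} \tag{5}
$$

The function $D$ is jointly convex. Also $D(u\|tv)=D(u\|v)-\log t$ for a probability vector $u$. Therefore
$$
\begin{aligned}
D(P_1'\|W_1')&\le(1-\lambda)D(P_1\|W_1)+\lambda D(P_2\|W_2)-\lambda\log t,\\
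D(P_2'\|W_2')&\le(1-\lambda)D(P_2\|W_2)+\lambda D(P_1\|W_1)+\lambda\log t.
\end{aligned}
$$
The logarithms cancel on addition, so
$$D(P'\|W')\le D(P\|W). \tag{6}$$

Combining (3), (5) and (6),
$$\Lambda_f(P')\le\log G_f(W')+D(P'\|W')\le\log G_f(W)+D(P\|W).$$
Taking the infimum over $W$ proves (b).

**(b) implies (c).** Every coupling in $\Pi(P)$ has the same expected counts. Hence
$$\Lambda_{f_x}(P)=\Lambda_f(P)+\sum_{i,a}P_{ia}\log x_a.$$
Pooling preserves the last term, so (b) also holds for $f_x$. If $P'$ is neutral for $f_x$, Proposition 2 yields
$$\log E_Pf_x(N)\ge\Lambda_{f_x}(P)\ge\Lambda_{f_x}(P')=\log E_{P'}f_x(N).$$

**(c) implies (a).** We verify the criterion in Proposition 1(iv). Nonzero derivatives of degree at most one are log-concave. Fix $\kappa$ with $d=n-|\kappa|\ge2$ and $\partial^\kappa g_f\ne0$. This derivative is a positive multiple of
$$h(y)=d!\sum_{|j|=d}f(\kappa+j)\frac{y^j}{j!}.$$
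Let $\widetilde h$ be the symmetric $d$-linear form with $\widetilde h(y,\dots,y)=h(y)$, and let $\circ$ denote the entrywise product.

Fix $y>0$ and define
$$\mu_a=\frac{y_a\,\partial_ah(y)}{d\,h(y)}.$$
By Euler's identity, $\mu$ is a probability vector. Moreover, $\mu_a=0$ exactly when $h$ does not involve the $a$th variable. Put $x_a=y_a/\mu_a$ if $\mu_a>0$, and $x_a=1$ otherwise.

Consider designs whose last $n-d$ rows are fixed unit vectors with sum $\kappa$. For such designs,
$$G_{f_x}(P)=x^\kappa\,\widetilde h(x\circ P_1,\dots,x\circ P_d). \tag{7}$$

Let $P'$ be the design of this form whose first $d$ rows equal $\mu$. The vector $x\circ\mu$ agrees with $y$ in every variable that occurs in $h$. Under the law obtained by reweighting $P'$ with $f_x$, each of the first $d$ draws therefore equals $a$ with probability
$$\frac{y_a\widetilde h(e_a,y,\dots,y)}{h(y)}=\mu_a.$$
The other draws are deterministic. Thus $P'$ is neutral for $f_x$.

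Now let $z\in\mathbb R^m$ satisfy $z\cdot\nabla h(y)=0$, and put $u_a=\varepsilon z_a/y_a$. Then $\sum_a\mu_au_a=0$. For small $\varepsilon>0$, both $\mu\circ(1+u)$ and $\mu\circ(1-u)$ are probability vectors.

Replace the first two rows of $P'$ by these vectors to obtain $P$. Then $P\succeq P'$, and (7) gives
$$G_{f_x}(P)-G_{f_x}(P')=-\varepsilon^2x^\kappa\,\widetilde h(z,z,y,\dots,y).$$
By (c), the left side is nonnegative. Hence
$$z^{\mathsf T}\nabla^2h(y)z\le0\quad\text{whenever}\quad z\cdot\nabla h(y)=0. \tag{8}$$

Every $v\in\mathbb R^m$ can be written as $v=\beta y+z$ with $z\cdot\nabla h(y)=0$. Euler's identity gives $\nabla^2h(y)y=(d-1)\nabla h(y)$, so (8) implies
$$
v^{\mathsf T}\nabla^2\log h(y)\,v=-d\beta^2+\frac{z^{\mathsf T}\nabla^2h(y)z}{h(y)}\le0.
$$
Since $y>0$ was arbitrary, $h$ is log-concave. Proposition 1(iv) gives (a). ∎

### S3 Derivation of (4) and Table 1

The only coupling in $\Pi(I)$ is deterministic. Therefore
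$$e^{\Lambda_f(I)}=f(1,\dots,1)=\frac{\partial_1\cdots\partial_ng_f}{n!}.$$
For $P=J_n$, the objective in (3) is convex in $\log W$ and invariant under permutations of the rows. We may thus restrict the infimum to matrices with a common row $y$, which gives
$$e^{\Lambda_f(J_n)}=n^{-n}\inf_{y>0}\frac{g_f(y)}{y_1\cdots y_n}.$$
Theorem 1(b) now yields (4).

Each matrix in Table 1 is doubly stochastic and has equal first two columns. Write $p$ for its third column. A permutation is specified by the row assigned to column 3 and by one of two assignments of the other rows. Its entropy is therefore at most $H(p)+\log2$. A fair choice between the two assignments attains this bound and has the required marginals. Consequently,
$$e^{\Lambda_f}=\frac12\prod_{i=1}^3(1-p_i)^{1-p_i}.$$
The probabilities in the table are $3\times3$ permanents.

### S4 Proof of Proposition 3

We adapt Newman's counterexample for permanents of products (see Minc, 1978). Let $R$ have rows $(e_i+e_{i+1})/2$, with indices modulo 4. Define $f$ by
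$$g_f(x)=4!\,(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1).$$
Condition 1 holds by Proposition 1(ii).

The value $f(k)$ equals $k!$ times the number of orientations of a 4-cycle with indegree vector $k$. Two orientations give $(1,1,1,1)$. Each of the twelve rearrangements of $(2,1,1,0)$ occurs once, as do $(2,0,2,0)$ and $(0,2,0,2)$. Thus $f=4$ at the last two vectors and $f=2$ at the other thirteen.

Take $P=I$, so that $\Lambda_f(P)=\log2$. Under independent draws from $RP=R$, the count vector is the indegree vector of a uniform orientation of the same cycle. Using the independent coupling in (2),
$$\Lambda_f(RP)\ge\frac{14}{16}\log2+\frac2{16}\log4>\log2.\qquad∎$$

### S5 Proof of Theorem 2

Define a score $F$ of total $n$ by
$$g_F(x)=g_f(x)(x_1+\dots+x_m)^{n-r}.$$
It satisfies Condition 1 by Proposition 1(ii). Polarization gives
$$
G_F(W)=\binom nr^{-1}\sum_{|S|=r}G_f(W_S)\prod_{i\notin S}\sum_aW_{ia},
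$$
where $W_S$ consists of the rows indexed by $S$. Hence $G_F(P)=Ef(N^{(r)})$ and $G_F(\bar P)=Ef(M^{(r)})$.

The rows of $\bar P$ are uniform, and $F$ is invariant under the given transitive group. Each marginal of the reweighted law is therefore invariant, and hence uniform. Thus $\bar P$ is neutral for $F$. Since $P\succeq\bar P$, Theorem 1(c) with $x=(1,\dots,1)$ proves the inequality.

It remains to check that the listed events are M-convex; empty events are trivial.

For the first event, the exchange property is immediate. For the other two we use standard facts: the integer points of the base polytope of an integer submodular function form an M-convex set, and Minkowski sums preserve M-convexity (Murota, 2003, Chapter 4).

The vectors majorized by $\ell_1\ge\dots\ge\ell_m$ correspond to the submodular function $S\mapsto\ell_1+\dots+\ell_{|S|}$.

The third event is the Minkowski sum of two M-convex sets. One consists of the indicators of independent $d$-sets, and the other of all count vectors of total $r-d$.

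Proposition 1(i) now applies in each case. ∎

### S6 Proof of Theorem 3

Let $f$ be the indicator of $(1,\dots,1)$. It satisfies Condition 1, and $\Lambda_f(A)=-C(A)$. Theorem 1 gives the assertion for rows. Inverting the random permutation shows that $C(A^{\mathsf T})=C(A)$, which gives the assertion for columns.

Let $T_{ij}$ be the matrix of the transposition $(i\,j)$. For $t\ge0$, left multiplication by $\exp\{t(T_{ij}-I)\}$ is a pooling step. Since $\sum_{i<j}(T_{ij}-I)=n(J_n-I)$, the Lie product formula gives
$$
\Bigl[\prod_{i<j}\exp\Bigl\{\frac tL(T_{ij}-I)\Bigr\}\Bigr]^LA
\longrightarrow e^{-nt}A+(1-e^{-nt})J_n\qquad(L\to\infty).
$$

The function $H^*$ is concave, and it is finite on the doubly stochastic matrices by Birkhoff's theorem. Hence $C$ is continuous on the relative interior of that polytope. For $t>0$ the limit above lies in the relative interior. It follows that
$$C\{(1-s)A+sJ_n\}\ge C(A),\qquad 0<s<1.$$
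The case $s=1$ follows from $A\succeq J_n$. Applying this inequality with $A$ replaced by any point of the segment proves monotonicity.

Finally, Proposition 2 gives $\operatorname{per}A\ge e^{-C(A)}$, and $C(J_n)=n\log n-\log n!$. ∎
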